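\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ret}{\operatorname{ret}}
\newcommand{\dU}{\partial\mathcal U}
\newcommand{\dV}{\partial\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dual torus fibrations without reflexivity]{Integral affine structures and dual torus fibrations of Calabi-Yau toric complete intersections without reflexivity}
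\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct dual integral affine structures, singular in codimension two, and dual torus fibrations away from the discriminant, for toric mirror pairs of Calabi-Yau hypersurfaces and complete intersections whose polytopes need not be reflexive. This extends the fibration theorem of Haase and Zharkov to every Newton polytope of Calabi-Yau type, and covers the mirror constructions of Batyrev-Borisov, Berglund-H\"ubsch-Krawitz and Mavlyutov at once. The fibers are special Lagrangian for suitable K\"ahler forms, and the complex and symplectic affine structures are exchanged in the limit.
\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Strominger, Yau and Zaslow \cite{SYZ} predicts that mirror Calabi-Yau varieties carry dual special Lagrangian torus fibrations. For hypersurfaces given by a dual pair of reflexive polytopes, Haase and Zharkov \cite{HZ1} proved a topological form of this, following \cite{Zh,Gr1,Ru1}. They built a sphere $\Sigma$ with dual integral affine structures outside a codimension two locus $D$. Their main theorem says that, near the large complex structure limit, the part of the hypersurface lying over the complement of a neighborhood of $D$ is the associated torus bundle.

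K\"ahler metrics were added in \cite{HZ2}, and the affine model was extended to nef-partitions in \cite{Gr2,HZ3}. Special Lagrangian fibers for metrics which are not Ricci-flat appear in \cite{Ru2}, and singular fibers are studied in \cite{RZ}. For a general maximal degeneration one now has non-Archimedean fibrations \cite{NXY}, Lagrangian fibrations \cite{FP}, and Ricci-flat special Lagrangian fibrations on most of the volume \cite{BL,Li2}. These general theorems concern a single family, and do not identify the dual fibration with a given mirror. The explicit dual pairs in the works above all come from reflexive polytopes.

Many mirror pairs are not of this kind. Berglund-H\"ubsch-Krawitz duality \cite{BH,Kr}, Mavlyutov's duality \cite{Ma}, and the dualities of Artebani, Comparin and Guilbot \cite{ACG1,ACG2} involve polytopes which are not polar to each other. Already the fourfold of degree $7$ in $\mathbb P(1,1,1,1,1,2)$ has a non-reflexive Newton polytope \cite[\S5]{Ba}. The model of \cite{HZ1} is assembled from products of dual faces, and for such pairs these products need not form a sphere. (A moment map approach to the Berglund-H\"ubsch-Krawitz case, which we do not use, is proposed in \cite{Co}.)

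This paper removes the reflexivity hypothesis, in every codimension. In \S\ref{sec:base} we replace the duality of faces by a piecewise linear homeomorphism between two polytopes, and obtain a base $\Sigma$ with a polyhedral discriminant $D$ of codimension two. The affine structure (\S\ref{sec:affine}) needs a third kind of chart besides the two kinds in \cite{HZ1}. It is dual to the structure defined by the mirror data (\S\ref{sec:mirror}).

The homeomorphism is constructed in \S\ref{sec:proof}, which is pure convex geometry. There we show that any polytope is mapped onto any other of the same dimension by the gradient of a strictly convex, piecewise quadratic function.

Section~\ref{sec:geom} relates the model to the varieties $X_s$. The main result, Theorem~\ref{thm:main}, gives for large $|s|$ a map $X_s\to\Sigma$ which is the model torus bundle outside any given neighborhood of $D$, while the mirror carries the dual bundle. The fibers can be made special Lagrangian, and then the symplectic affine structure of each side converges to the complex affine structure of the other. We assume neither quasi-smoothness nor generic coefficients. Our K\"ahler forms are not Ricci-flat, and we do not describe the fibers near $D$.

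\section{The combinatorial model}

Let $M$ and $N$ be dual lattices of rank $d$, let $1\le r<d$, and put $n=d-r$. For a set $\tau$ of vectors, $\R\tau$ is its span and $\tau^\perp$ its real annihilator.

\begin{defn}
A \emph{good pair} consists of finite sets of non-zero vectors $A=A_1\sqcup\dots\sqcup A_r\subset M$ and $B=B_1\sqcup\dots\sqcup B_r\subset N$, with non-empty parts, such that $0$ is an interior point of $\conv A$ and of $\conv B$, and
\begin{equation}\label{eq:good}
\<v,w\>\le\delta_{ij}\qquad\text{for } v\in A_i,\ w\in B_j .
\end{equation}
We call $i$ the \emph{color} of the elements of $A_i$ and $B_i$.
\end{defn}

The name is taken from \cite{ACG1,ACG2}, where the opposite sign convention is used. Dual nef-partitions \cite{Bo} give good pairs, and so do Berglund-H\"ubsch-Krawitz mirrors \cite[Thm.~2]{ACG1}. For $r=1$ the definition is as wide as it can be. By \cite[\S\S2--3]{Ba}, a non-degenerate hypersurface with $d$-dimensional Newton polytope $\Delta$ has a Calabi-Yau minimal model if and only if, after a translation, the non-zero lattice points of $\Delta$ and of its polar form a good pair. This includes Mavlyutov's pairs.

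We also fix weights $\lambda\colon A\to\Z_{>0}$ and $\nu\colon B\to\Z_{>0}$, and put
\begin{align*}
P&=\{p\in N_\R : \<v,p\>\le\lambda(v)\text{ for all }v\in A\},\\
Q&=\{q\in M_\R : \<q,w\>\le\nu(w)\text{ for all }w\in B\}.
\end{align*}
As in \cite{HZ1} the weights are generic: at each point of $P$ or $Q$, the tight inequalities have linearly independent normals.

\begin{example}
Let $r=1$, $A=\{(1,0),(-1,1),(0,-1)\}$, and $B=\{(1,0),(0,1),(-1,-1)\}$. This pair describes the plane cubics
\[
z_1z_2z_3=c_1z_2z_3^2+c_2z_3z_1^2+c_3z_1z_2^2 .
\]
The base used in \cite{HZ1} is the subset of $\conv A\times\conv B$ on which the pairing equals $1$. Here it consists of three points.
\end{example}

\subsection{The base and the discriminant}\label{sec:base}
Given a homeomorphism $\phi\colon P\to Q$ and $p\in P$, put
\[
\sigma(p)=\{v\in A:\<v,p\>=\lambda(v)\},\quad
\tau(p)=\{w\in B:\<\phi(p),w\>=\nu(w)\}.
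\]

\begin{defn}
A piecewise linear homeomorphism $\phi\colon P\to Q$ is \emph{oblique} if the cones $p+\cone\tau(p)$, $p\in P$, are pairwise disjoint, and so are the cones $\phi(p)+\cone\sigma(p)$. It is a \emph{Legendre map} if it is the gradient of a strictly convex $C^1$ function $u$.
\end{defn}

A Legendre map is oblique. Indeed, if $p+\xi=p'+\xi'$ with $\xi\in\cone\tau(p)$ and $\xi'\in\cone\tau(p')$, then
\[
\<\phi(p)-\phi(p'),p-p'\>=\<\phi(p)-\phi(p'),\xi'-\xi\>\le0,
\]
so $p=p'$. The same argument applies to the Legendre map $\phi^{-1}$.

\begin{thm}\label{thm:legendre}
For any two $d$-dimensional polytopes $P\subset N_\R$ and $Q\subset M_\R$ there is a Legendre map $P\to Q$.
\end{thm}

The proof is given in \S\ref{sec:proof}. Fix an oblique map $\phi$. Every statement below has a mirror version, obtained by exchanging $(A,\lambda,\phi)$ with $(B,\nu,\phi^{-1})$. Mirror objects are marked by a check accent.

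\begin{lemma}\label{lemma:oblique}
Let $p\in\partial P$, $\sigma=\sigma(p)$ and $\tau=\tau(p)$.
\begin{enumerate}
\item For each non-zero $\xi\in\cone\tau$, some $v\in\sigma$ has $\<v,\xi\>>0$.
\item Some $\xi$ in the relative interior of $\cone\tau$ has $\<v,\xi\>>0$ for all $v\in\sigma$.
\item The same colors occur in $\sigma$ and in $\tau$.
\item Suppose $\sigma=\{v_1,\dots,v_r\}$ with $v_i\in A_i$. After renumbering the colors, $\<v_i,w\>=\delta_{ij}$ for all $w\in\tau\cap B_j$ with $j\le i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $p+\epsilon\xi$ lies in $P$ for small $\epsilon>0$, and so belongs to two of the cones. By Ville's theorem of the alternative, the mirror version of (1) gives $\xi\in\cone\tau$ which is positive on $\sigma$; perturbing it gives (2). Statement (3) follows from \eqref{eq:good} and from (1) with $\xi\in\tau$, together with the mirror version.

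The case $j=i$ of (4) follows in the same way. Draw an arrow $i\to j$ if $\<v_i,w\><0$ for some $w\in\tau\cap B_j$. If there were a simple directed cycle, the sum $\xi$ of the vectors $w$ responsible for its arrows would have $\<v_i,\xi\>\le0$ for all $i$, contrary to (1). So we can number the colors so that all arrows increase.
\end{proof}

\begin{defn}
The \emph{base} is $\Sigma=\{p\in P:\text{ all colors occur in }\sigma(p)\}$. For $|\sigma|=r$ and $|\tau|=r$ put
\[
U_\sigma=\{p\in\Sigma:\sigma(p)=\sigma\},\qquad V_\tau=\{p\in\Sigma:\tau(p)=\tau\}.
\]
Let $\dU$ and $\dV$ be the complements in $\Sigma$ of $\bigcup U_\sigma$ and $\bigcup V_\tau$. A point in neither of them is a \emph{chamber point}. A point $b\in\Sigma$ is a \emph{wall point} if $|\sigma(b)|=|\tau(b)|=r+1$ and $\dU=\dV$ near $b$. The \emph{discriminant} $D$ is the set of points of $\dU\cap\dV$ which are not wall points.
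\end{defn}

\begin{lemma}
$\Sigma$ is a closed piecewise linear $n$-manifold, and is the sphere $\partial P$ if $r=1$. Chamber points are dense, and $D$ is a compact polyhedron of dimension at most $n-2$. The map $\phi$ carries $(\Sigma,D)$ onto $(\check\Sigma,\check D)$.
\end{lemma}

\begin{proof}
Near $p$, the set $\Sigma$ is the product of a vector space and the boundaries of the orthants $\R_{\ge0}^{\sigma(p)\cap A_i}$. So it is a manifold, and $\dU$ has codimension one. The last assertion follows from Lemma~\ref{lemma:oblique}(3), and so $\dV$ has codimension one too. Triangulate $\Sigma$ so that $\phi$ is linear, and $\sigma(\cdot),\tau(\cdot)$ are constant, on open simplices. The wall points form a union of open simplices which is open in $\dU\cap\dV$. It contains all open $(n-1)$-simplices of $\dU\cap\dV$.
\end{proof}

For degenerate pairs with $r>1$ the base can be empty. Then the varieties of Section~\ref{sec:geom} are empty for large $|s|$, by Lemma~\ref{lemma:amoeba}.

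\subsection{The proof of Theorem~\ref{thm:legendre}}\label{sec:proof}
Without piecewise linearity the theorem follows from optimal transport \cite{Ca}, and in the reflexive case Legendre dual functions on $P$ and $Q$ are constructed in \cite{HZ2}. We obtain the graph of $\phi$ as the unstable manifold of a Hamiltonian system, in the spirit of \cite{Ro}. The finiteness argument resembles the one used in continuous linear programming \cite{We}.

Translate $P$ and $Q$ so that the origins are generic interior points, in the following sense. If $F$ is a face of $P$, and $E$ is spanned by normals of facets of $Q$, then $\operatorname{aff}(F)+E$ contains $0$ only if it equals $N_\R$; and the same holds with $P$ and $Q$ exchanged. This excludes finitely many proper affine subspaces.

In this subsection $v$ and $w$ run over the vertices of the polars $P^\circ$ and $Q^\circ$. Put $\gamma(p)=\max_v\<v,p\>$ and $\check\gamma(q)=\max_w\<q,w\>$, so that $P=\{\gamma\le1\}$ and $Q=\{\check\gamma\le1\}$. We consider Lipschitz curves $(p(t),q(t))$ which satisfy, almost everywhere,
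\begin{equation}\label{eq:ham}
\dot q\in P^\circ,\quad \<\dot q,p\>=\gamma(p),\qquad
\dot p\in Q^\circ,\quad \<q,\dot p\>=\check\gamma(q).
\end{equation}
If $\eta\in P^\circ$ and $\<\eta,p(t)\>=\gamma(p(t))$, then $\gamma(p)-\<\eta,p\>$ has a minimum at $t$. Hence at almost every $t$, for all such $\eta$,
\begin{equation}\label{eq:chain}
\tfrac d{dt}\gamma(p)=\<\eta,\dot p\>,
\end{equation}
and likewise for $\check\gamma(q)$. In particular $\gamma(p)$ and $\check\gamma(q)$ both have derivative $\<\dot q,\dot p\>$. A \emph{trajectory} is a solution of \eqref{eq:ham} on $(-\infty,0]$ for which $\gamma(p)=\check\gamma(q)$, and this common function $h$ is integrable.

\smallskip\noindent\emph{Step 1: every $p_0\in N_\R$ is $p(0)$ for some trajectory.}
For measurable $\xi\colon[-T,0]\to Q^\circ$ and $\eta\colon[-T,0]\to P^\circ$, put $p(t)=p_0-\int_t^0\xi$, $q(t)=\int_{-T}^t\eta$, and
\[
J(\xi,\eta)=\int_{-T}^0\<\eta,p\>=\<q(0),p_0\>-\int_{-T}^0\<q,\xi\>.
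\]
In each variable $J$ is affine and weakly continuous on a weakly compact convex subset of $L^2$. By the minimax theorem \cite{Si} it has a saddle point, minimizing in $\xi$ and maximizing in $\eta$. The two formulas for $J$ show that the saddle point solves \eqref{eq:ham}.

Comparison with the path which runs straight between $p_0$ and $0$, and otherwise rests at $0$, bounds $J=\int\gamma(p)$ independently of $T$. The constant $\gamma(p)-\check\gamma(q)$ equals $\gamma(p(-T))\ge0$ and is at most $J/T$. In particular $q(0)$ stays bounded. Along a sequence $T\to\infty$ the solutions converge locally uniformly and their derivatives converge weakly. The limit solves \eqref{eq:ham}, and is a trajectory by Fatou's lemma.

\smallskip\noindent\emph{Step 2: there are finitely many velocities.}
Let $\sigma$ and $\tau$ be the vertex sets of proper faces of $P^\circ$ and $Q^\circ$. Call $(\xi,\eta)\in\conv\tau\times\conv\sigma$ a \emph{velocity} of type $(\sigma,\tau)$ and speed $c$ if
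\[
\<v,\xi\>=c=\<\eta,w\>\qquad\text{for all }v\in\sigma,\ w\in\tau .
\]
The type determines the speed, since $c=\<\eta',\xi\>=c'$ for two velocities of one type. If $c\ne0$, the type also determines the velocity. Indeed, $\xi/c$ lies in $\R\tau$ and in the affine hull of the face of $P$ dual to $\sigma$. By genericity $\R\tau+\sigma^\perp=N_\R$, that is, $\tau^\perp\cap\R\sigma=0$. So $\eta$ is unique, and by symmetry so is $\xi$.

By \eqref{eq:chain}, at almost every time with $h>0$ the derivative of a trajectory is a velocity of speed $\dot h$. Its type is given by the vertices which attain the maxima $\gamma(p)$ and $\check\gamma(q)$.

\smallskip\noindent\emph{Step 3: monotonicity.}
For two solutions of \eqref{eq:ham},
\begin{multline}\label{eq:mono}
\tfrac d{dt}\<q_1-q_2,p_1-p_2\>
=[\gamma(p_2)-\<\dot q_1,p_2\>]+[\gamma(p_1)-\<\dot q_2,p_1\>]\\
+[\check\gamma(q_2)-\<q_2,\dot p_1\>]+[\check\gamma(q_1)-\<q_1,\dot p_2\>],
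\end{multline}
and each bracket is non-negative. Apply this to a trajectory and its time shift by $\epsilon$, divide by $\epsilon^2$, and let $\epsilon\to0$. We find that $\dot h=\<\dot q,\dot p\>$ is non-decreasing. So $h$ is convex, and $\dot h>0$ where $h>0$ because $h$ is integrable. By Step 2, $h$ is piecewise linear with a bounded number of pieces, and the trajectory rests at $(0,0)$ for $t\ll0$.

Suppose two trajectories have $\<q_1-q_2,p_1-p_2\>\le0$ at $t=0$. Then all four brackets vanish almost everywhere. By \eqref{eq:chain}, $\dot h_1=\<\dot q_2,\dot p_1\>=\dot h_2$, so $h_1=h_2$. Where this function is positive and the types are $(\sigma_i,\tau_i)$, both derivatives are also velocities of type $(\sigma_1\cap\sigma_2,\tau_1\cap\tau_2)$, with positive speed. They are therefore equal, and the trajectories coincide.

Thus $\phi(p(0))=q(0)$ defines a strictly monotone map $N_\R\to M_\R$. It is bijective by symmetry, and $\check\gamma\circ\phi=\gamma$, so $\phi(P)=Q$.

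\smallskip\noindent\emph{Step 4: the potential and piecewise linearity.}
For two trajectories,
\begin{equation}\label{eq:young}
\<q_1(0),p_2(0)\>=\int\bigl(\<\dot q_1,p_2\>+\<q_1,\dot p_2\>\bigr)\le\int\gamma(p_2)+\int\check\gamma(q_1),
\end{equation}
with equality if they coincide. So $u(p)=\frac12\<\phi(p),p\>$ satisfies $u(p')\ge u(p)+\<\phi(p),p'-p\>$ for all $p,p'$.

Take a trajectory and a bounded interval on which $h$ is linear. Let $\tilde p$ be obtained from $p$ by replacing it by its chord on this interval. Then $\dot{\tilde p}\in Q^\circ$ and $\gamma(\tilde p)\le h$. So \eqref{eq:young} holds for $q$ and $\tilde p$, and it must be an equality. Hence $(\tilde p,q)$ is a trajectory, and $\tilde p=p$ by Step 3. The same argument applies to $q$.

Every trajectory is therefore a broken line from $(0,0)$, with a bounded number of segments and with velocities from a finite set. Fix the sequence of velocities $(\xi_j,\eta_j)$. Then \eqref{eq:ham} says that $\<\eta_j-v,p\>\ge0$ and $\<q,\xi_j-w\>\ge0$ for all $v,w$, at both ends of the $j$-th segment. These conditions, and the endpoint, are linear in the durations of the segments. So the graph of $\phi$ is a finite union of polyhedral cones. Being locally bounded, $\phi$ is continuous and piecewise linear. It follows that $u$ is $C^1$ and strictly convex with gradient $\phi$. \qed

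\subsection{The integral affine structure}\label{sec:affine}
We return to the notation of \S\ref{sec:base}. The first two kinds of charts are modeled on those of \cite{HZ1,HZ3}.

The set $U_\sigma$ is open in a translate of $\sigma^\perp$, and we give it the lattice $N\cap\sigma^\perp$. The projection $V_\tau\to N_\R/\R\tau$ is injective, because the cones at two points congruent modulo $\R\tau$ would meet. By invariance of domain it is a chart, and we give it the image of $N$ as lattice. At a chamber point the matrix $(\<v,w\>)_{v\in\sigma,w\in\tau}$ is unitriangular, by Lemma~\ref{lemma:oblique}(4). So
\begin{equation}\label{eq:split}
N=(N\cap\sigma^\perp)\oplus\Z\tau,\qquad M=\Z\sigma\oplus(M\cap\tau^\perp),
\end{equation}
and the two charts are integrally compatible.

Now let $b$ be a wall point. Write
\[
\sigma=\sigma(b)=\sigma_0\cup\{v_+,v_-\},\qquad \tau=\tau(b)=\tau_0\cup\{w_+,w_-\},
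\]
where $v_\pm$ share a color and $w_\pm$ share a color. Put $\sigma_\pm=\sigma_0\cup\{v_\pm\}$ and $\tau_\pm=\tau_0\cup\{w_\pm\}$. Near $b$, the base consists of two half-spaces which meet along the wall $b+\sigma^\perp$. We choose the labels so that the open $\pm$ side lies in $U_{\sigma_\pm}\cap V_{\tau_\pm}$.

The cones at points of the wall are disjoint, so $N_\R=\sigma^\perp\oplus\R\tau$. Hence $G=(\<v,w\>)_{v\in\sigma,w\in\tau}$ is invertible. Write $p-b=e+\sum_{w\in\tau}t_ww$ with $e\in\sigma^\perp$, and $t_\pm=t_{w_\pm}$. On the open $\pm$ side we have $t_\mp<0$, since otherwise $p+\cone\tau_\pm$ would meet $b+e+\cone\tau$. Define $v'\in\R\sigma$ by
\[
\<v',w_\pm\>=1,\qquad \<v',w\>=0\quad(w\in\tau_0).
\]

\begin{defn}
The chart at the wall point $b$ takes values in $N_\R/\R\tau_+$, and is
\begin{equation}\label{eq:wall}
\chi(p)=\begin{cases}
p\equiv b+e+t_-w_-&\text{on the $+$ side},\\
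p-\<v',p-b\>w_-\equiv b+e-t_+w_-&\text{on the $-$ side}.
\end{cases}
\end{equation}
\end{defn}

By the signs of $t_\pm$, this is a homeomorphism onto an open set.

\begin{lemma}\label{lemma:integral}
The vector $v'$ belongs to $M$.
\end{lemma}

This will be proved as part of Lemma~\ref{lemma:node}, which does not use the affine structure. On the $-$ side, $\chi$ differs from the chart of $V_{\tau_-}$ by an affine map with linear part $\xi\mapsto\xi-\<v',\xi\>w_-$. Its inverse is induced by $\xi\mapsto\xi-\<v',\xi\>w_+$, so both are integral. Thus the three kinds of charts define an integral affine structure on $\Sigma\setminus D$. Let $\Lambda$ be the local system of integral tangent vectors. The \emph{model bundle} is
\[
W=T(\Sigma\setminus D)/\Lambda\longrightarrow\Sigma\setminus D .
\]

\begin{remark}
Wall points cannot be avoided in general. In the example above each $v$ pairs positively with only one $w$, so all three vertices of $P$ are wall points.
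\end{remark}

\begin{remark}
The model of \cite{HZ1} comes from an oblique map. There a point $(m,\xi)$ of the sphere is placed at $\iota(m)+\epsilon\xi\in\partial P$, where $\iota$ is a barycentric identification with the boundary of a slightly smaller polytope. It is placed in $\partial Q$ symmetrically, and we extend by coning. The set $\tau$ consists of the vertices at which $\xi$ has maximal barycentric coordinate. By the subdivision in \cite[\S3.3]{HZ1}, $(m,\xi,t)\mapsto\iota(m)+t\xi$ is injective for $t\ge\epsilon$. So a point $\iota(m)+\epsilon\xi+\xi'$ with $\xi'\in\cone\tau$ determines $m$ and $\epsilon\xi+\xi'$. One recovers $\epsilon\xi$ by cutting the largest coordinates down to a common level. All pairings between $\sigma$ and $\tau$ equal $1$, so there are no wall points, and $D$ and $W$ are those of \cite{HZ1}.
\end{remark}

\subsection{Mirror duality}\label{sec:mirror}
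We identify $\Sigma$ with $\check\Sigma$ by $\phi$. A neighborhood of a point $b$ is always taken so small that $\sigma(p)\subset\sigma(b)$ and $\tau(p)\subset\tau(b)$ on its closure.

\begin{prop}\label{prop:dual}
The local systems $\Lambda$ and $\check\Lambda$ are dual, so $W$ and $\check W$ are dual torus bundles.

Suppose $\phi=\nabla u$ is a Legendre map. Near $b\in\Sigma\setminus D$ let $\psi_b$ be the restriction of $u-\<\phi(b),\cdot\>$ to $\Sigma$. In affine coordinates $\psi_b$ is $C^1$ and piecewise quadratic with positive definite Hessians, and $d\psi_b$ is an integral affine chart of $\check\Sigma$. The differences $\psi_b-\psi_{b'}$ are locally affine.
\end{prop}

\begin{proof}
On $U_\sigma$ the two lattices are $N\cap\sigma^\perp$ and $M/\Z\sigma$. On $V_\tau$ they are $N/\Z\tau$ and $M\cap\tau^\perp$. They are dual in both cases, and on overlaps both pairings become the one between $\sigma^\perp$ and $\tau^\perp$.

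At a wall point let $\xi^\pm\in\sigma_\pm^\perp\cap\R\tau$ have $w_\mp$-coefficient $-1$, and let $\eta^\pm\in\tau_\pm^\perp\cap\R\sigma$ have $v_\mp$-coefficient $-1$. Then
\[
\sigma_\pm^\perp=\sigma^\perp\oplus\R\xi^\pm,\qquad\tau_\pm^\perp=\tau^\perp\oplus\R\eta^\pm,
\]
and the pairing is block diagonal. By \eqref{eq:wall}, parallel transport across the wall fixes $\sigma^\perp$ and sends $\xi^-$ to $-\xi^+$. Likewise it fixes $\tau^\perp$ and sends $\eta^-$ to $-\eta^+$. Now $\<\eta^\pm,\xi^\pm\>=-\<v_\mp,\xi^\pm\>$, which is positive because $\xi^\pm$ points into the $\pm$ side. The $(\sigma_\pm,\tau_\pm)$ minor of $G$ is $1$, so a column operation shows that this number is $|\det G|$ for both signs. Hence the pairing is preserved.

At a chamber point $p$ near $b$, the differential $d\psi_b$ is given by $\phi(p)-\phi(b)\in\tau(p)^\perp$. This is a displacement along a face of $Q$, and near $\phi(b)$ the mirror chart $\check\chi$ is affine on that face. So $d\psi_b=\check\chi\circ\phi-\check\chi(\phi(b))$, which is continuous. The Hessians are positive definite since $\phi$ is strictly monotone. Finally, at a point $p$ of an overlap $\phi(b)-\phi(b')$ lies in $\tau(p)^\perp$, and such a functional is affine in each kind of chart at $p$.
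\end{proof}

\begin{lemma}\label{lemma:smooth}
Let $\phi$ be a Legendre map, and let $K_1\subset\operatorname{int}K_2$ with $K_1,K_2$ compact in $\Sigma\setminus D$. There are arbitrarily $C^1$-small functions $\beta$ near $K_2$, positive on $K_1$ and negative on $\partial K_2$, such that all $\psi_b+\beta$ are smooth with positive definite Hessian.
\end{lemma}

\begin{proof}
Take a finite partition of unity $\rho_\alpha$ near $K_2$, subordinate to charts with potentials $\psi_\alpha$. Let $\psi'_\alpha$ be a mollification of $\psi_\alpha$ in its chart, and put $\beta_0=\sum\rho_\alpha(\psi_\alpha'-\psi_\alpha)$. Since the $\psi_b-\psi_\alpha$ are affine, $\psi_b+\beta_0$ is smooth. Its Hessian is $\sum\rho_\alpha\operatorname{Hess}\psi'_\alpha$, which has a uniform positive lower bound, plus terms of size $O(\max\|\psi'_\alpha-\psi_\alpha\|_{C^1})$. Add a small multiple of a smooth function which is $1$ on $K_1$ and $-1$ on $\partial K_2$, and then take the mollification fine enough.
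\end{proof}

\section{Torus fibrations of Calabi-Yau toric complete intersections}\label{sec:geom}

\subsection{The family}
For $a\in(\C^*)^A$ and $s\in\C^*$, put $c_v=a_vs^{-\lambda(v)}$ and
\[
\Phi_i=1-\sum_{v\in A_i}c_vx^v,\qquad x\in N\otimes\C^*,\quad i=1,\dots,r.
\]
All our estimates are uniform for $a$ in a compact set. So we absorb the phase of $s$ into $a$, assume $s>1$, and put $L=\log s$.

Let $Y$ be the projective toric variety of $Q$, with the convention that $x^m$ has a pole of order $\<m,w\>$ along the divisor of $w$. Let $[\nu]$ be the ample class given by $Q$. For $\tau=\tau(p)$ choose a splitting $N=(N\cap\R\tau)\oplus N'$. The affine piece $Y_\tau$ is the quotient of $\C^\tau\times(N'\otimes\C^*)$ by the finite group $\Gamma_\tau=(N\cap\R\tau)/\Z\tau$, which acts diagonally on $\C^\tau$. In coordinates $(z,x')$ we have $x^m=x'^m\prod z_w^{-\<m,w\>}$. Put
\begin{equation}\label{eq:F}
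F_i=\Phi_i\prod_{w\in\tau\cap B_i}z_w=\prod_{w\in\tau\cap B_i}z_w-\sum_{v\in A_i}C_vz^{E_v},\qquad C_v=c_vx'^v .
\end{equation}
Here $E_{v,w}=\delta_{ij}-\<v,w\>\ge0$ for $v\in A_i$ and $w\in B_j$.

\begin{defn}
$X_s\subset Y$ is given in each $Y_\tau$ by $F_1=\dots=F_r=0$. Its mirror $\check X_s$ is defined in the same way from the exchanged data.
\end{defn}

For $r=1$ this is the closure of the affine hypersurface, as in \cite{HZ1}. It may be singular. Where the equations are transversal we use the volume form
\[
\Omega_s=\frac1{(2\pi\sqrt{-1})^n\,\varpi}\operatorname{Res}\frac{d\log x_1\wedge\dots\wedge d\log x_d}{\Phi_1\cdots\Phi_r},
\]
where $\varpi=1+o(1)$ is the mean of $1/(\Phi_1\cdots\Phi_r)$ over the unit torus.

\subsection{Amoebas and their retraction}
Let $\overline N$ be the tropical toric variety of $Y$. It is a compact space, independent of $s$, glued from the pieces $(-\infty,\infty]^\tau\times N'_\R$. In such a piece we write points as $p=p'+\sum p_ww$. The map $\Log_s=L^{-1}\log|\cdot|$ extends to $Y\to\overline N$ by
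\[
\Log_s(z,x')=\Log_sx'-\sum_{w\in\tau}\log_s|z_w|\,w .
\]
For $p\in P$ let $R(p)=p+\sum_{w\in\tau(p)}[0,\infty]\,w\subset\overline N$. The following retraction takes the place of the foliation in \cite{HZ1}; compare also the tropical contractions of \cite{Ya}.

\begin{lemma}
The sets $R(p)$ are the fibers of a continuous map $\pi\colon\overline N\to P$.
\end{lemma}

\begin{proof}
The $R(p)$ are disjoint: a common point at infinity would give a common finite point, on replacing the infinite coefficients by suitable large ones. The set of pairs $(q,\xi)$, with $\xi$ in the normal cone of $Q$ at $q$, is homeomorphic to $\R^d$ by nearest point projection. On it, $(q,\xi)\mapsto\phi^{-1}(q)+\xi$ is injective and proper, hence onto $N_\R$ by invariance of domain. The set $\{(p,\bar p):\bar p\in R(p)\}$ is compact. Its projection to $\overline N$ is injective with dense image, so it is a homeomorphism.
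\end{proof}

\begin{lemma}\label{lemma:amoeba}
Suppose that $x_s\in X_s$ and $\Log_sx_s\to\bar p$ along a sequence $s\to\infty$. Then $p=\pi(\bar p)$ lies in $\Sigma$, and if $|\sigma(p)|=r$ then $\bar p=p$.

Conversely, for each chamber point $p$ there are points $x_s(p)\in X_s$ with $\Log_sx_s(p)\to p$. They are real and positive if all $a_v>0$.
\end{lemma}

\begin{proof}
Work in $Y_\tau$ with $\tau=\tau(p)$, and write $\bar p=p+\sum\xi_ww$. Suppose the color $i$ is missing at $p$. Then each $v\in A_i$ is slack at $p$ and non-positive on $\tau$. So $F_i(x_s)\to1$, which is absurd.

Suppose $\sigma(p)=\{v_1,\dots,v_r\}$ and $\tau'=\{w:\xi_w>0\}$ is not empty. Order the colors as in Lemma~\ref{lemma:oblique}(4), and let $i$ be the largest color in $\tau'$. The term $C_{v_i}z^{E_{v_i}}$ of $F_i$ involves no $z_w$ with $w\in\tau'$, so it is non-zero. The ratio of any other term of $F_i$ to it tends to $0$. For the first term of \eqref{eq:F} this holds because $\tau'$ meets $B_i$, and for the others because they are slack at $p$. This contradicts $F_i(x_s)=0$.

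At a chamber point, $x'$ and the $c_vx^v$, $v\in\sigma(p)$, are coordinates on the torus by \eqref{eq:split}. Fix $x'=s^{p'}$. Near $(1,\dots,1)$ the equations are a small perturbation of $c_vx^v=1$, so they have a unique solution there. By uniqueness it is real if $a$ is real, and so it is positive if $a$ is positive.
\end{proof}

Choose a retraction $\ret$ onto $\Sigma$ of a neighborhood of $\Sigma$ in $P$. By the lemma, $\bar f_s=\ret\circ\,\pi\circ\Log_s\colon X_s\to\Sigma$ is defined for large $s$, and $\bar f_s-\pi\circ\Log_s\to0$ uniformly. For $O\subset\Sigma$ we put $X_s(O)=\bar f_s^{-1}(O)$.

\subsection{Holomorphic charts}
The system \eqref{eq:F} is preserved by the \emph{rescalings}
\[
\hat z_w=\ell_wz_w,\qquad \hat C_v=C_v\prod_{w\in\tau}\ell_w^{\<v,w\>},\qquad\ell\in(\C^*)^\tau .
\]
Given an interior point $p^*$ of $P$, take $\ell_w=s^{p^*_w}$. The \emph{box} with corner $p^*$ is the part of $Y_\tau$ where all $|\hat z_w|<1$ and $\Log_sx'$ lies in a small ball around $(p^*)'$. It is the preimage of a fixed open subset of $\overline N$. At the center of the ball
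\[
|\hat C_v|=|a_v|\,s^{\<v,p^*\>-\lambda(v)} .
\]
We take the ball so small that $\hat C\to0$ uniformly on the box.

Let $b\in\Sigma$, take $\tau=\tau(b)$ and $\xi$ as in Lemma~\ref{lemma:oblique}(2). For small $\epsilon>0$ the point $b-\epsilon\xi$ is interior to $P$, and the corresponding open subset of $\overline N$ contains $R(b)$. So, for a small neighborhood $O$ of $b$ and large $s$, the box with this corner contains $X_s(O)$.

Over a wall, $X_s$ is a family of curves close to a node. The main point of the next lemma is that the node is always smoothed.

\begin{lemma}\label{lemma:node}
Let $b$ be a wall point, write $z_\pm=z_{w_\pm}$, and regard the $C_v$ as independent variables. There are power series $Z_\pm(z_+,z_-,C)$ and $\delta(C)$, convergent for $|z_\pm|<2$ and small $C$, with the following properties.
\begin{enumerate}
\item For small $C$, the system \eqref{eq:F} in the unit polydisc reduces to $Z_+Z_-=\delta$ after eliminating the $z_w$, $w\in\tau_0$. Moreover $Z_\pm=z_\pm+O(|C|)$.
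\item A rescaling multiplies $Z_\pm$ by $\ell_{w_\pm}$, and $\delta$ by $\ell_{w_+}\ell_{w_-}$.
\item On setting $C_v=0$ for $v\notin\sigma$, the series $\delta$ becomes a monomial $\kappa C^k$, with $\kappa>0$ and $\sum_{v\in\sigma}k_vv=v'$.
\end{enumerate}
In particular Lemma~\ref{lemma:integral} holds.
\end{lemma}

\begin{proof}
Let $j$ be the color of $w_\pm$. On the polydisc of radius $3$, the equations $F_i=0$, $i\ne j$, are solved uniquely by iteration. This gives $z_w=g_w(z_+,z_-,C)$ for $w\in\tau_0$. The remaining function becomes $F=z_+z_--g(z_+,z_-,C)$. It has a unique critical point $z^c(C)$ with $|z^c_\pm|<2$, found by iterating $z_\pm=\partial g/\partial z_\mp$. The series $g_w$, $g$ and $z^c_\pm$ have non-negative coefficients and vanish at $C=0$.

Put $\delta=-F(z^c)$ and $\tilde z=z-z^c$. Taylor's formula with integral remainder gives
\[
F+\delta=F_{++}\tilde z_+^2+F_{+-}\tilde z_+\tilde z_-+F_{--}\tilde z_-^2,
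\]
where $F_{++}$, $F_{--}$ and $F_{+-}-1$ are holomorphic and $O(|C|)$. Let $\mu$ be the solution near $1$ of $\mu+F_{++}F_{--}/\mu=F_{+-}$, and put
\[
Z_+=\mu\tilde z_++F_{--}\tilde z_-,\qquad Z_-=\tilde z_-+F_{++}\tilde z_+/\mu .
\]
Then $F=Z_+Z_--\delta$, which proves (1). Every step commutes with rescalings with $|\ell_w|=1$. So each monomial in these series has the weight claimed in (2), and (2) follows.

Now set $C_v=0$ for $v\notin\sigma$. By (2), a monomial $C^k$ can occur in $\delta$ only if $\sum k_vv$ agrees with $v'$ on $\tau$. Since $G$ is invertible, this determines $k$ and means that $\sum k_vv=v'$. For the Euler operator $\mathcal E=\sum C_v\partial/\partial C_v$ we have $\mathcal E\delta=(\mathcal Eg)(z^c)$, because $z^c$ is critical. So $\delta$ has non-negative coefficients, and it remains to show that $g(z^c)\ne0$. By positivity, no cancellation occurs in what follows.

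First, no $g_w$ is zero. Otherwise let $\xi$ be the sum of those $w\in\tau_0$ with $g_w=0$. If $v\in\sigma$ has the color of such a $w$, then $z^{E_v}$ must contain one of these variables, so $\<v,\xi\>\le0$. For the other $v\in\sigma$ the same inequality holds by \eqref{eq:good}. This contradicts Lemma~\ref{lemma:oblique}(1).

Next give $z_\pm$ weights $\xi_{w_\pm}\ge0$, not both zero, and give $C$ weight $0$. Let $\ord$ denote the least weight in a series. Put $\xi_w=\ord g_w$ for $w\in\tau_0$, and $\xi=\sum_{w\in\tau}\xi_ww$. For $v\in\sigma\cap A_i$ we have, after substituting the $g_w$,
\[
\ord z^{E_v}=\sum_{w\in\tau\cap B_i}\xi_w-\<v,\xi\>.
\]
If $i\ne j$, this monomial contributes to the $g_w$ of color $i$, and so $\<v,\xi\>\le0$. By Lemma~\ref{lemma:oblique}(1), some $v\in\sigma\cap A_j$ has $\<v,\xi\>>0$. Hence $\ord g<\xi_{w_+}+\xi_{w_-}$.

Using the weights $(1,0)$, $(0,1)$ and $(1,1)$, we see that $g$ has a term free of $z_+$, a term free of $z_-$, and a term of degree at most one in $z_\pm$. If the last has degree zero, then $g(z^c)\ne0$. Otherwise we may assume that it is a multiple of $z_+$. Then $z_-^c\ne0$, and the term free of $z_+$ shows that $g(z^c)\neq0$.
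\end{proof}

In the example of the cubic, the truncated equation at one vertex is $z_1z_2=c_1z_2+c_2z_1^2$, that is, $(z_1-c_1)(z_2-c_2z_1-c_1c_2)=c_1^2c_2$. The smoothing term $\delta=c_1^2c_2$ is not one of the original monomials.

\begin{prop}\label{prop:charts}
Each $b\in\Sigma\setminus D$ has a neighborhood $O$, with an integral affine chart $\chi\colon O\to\R^n$, such that for large $s$ the space $X_s(O)$ is non-singular and has an open holomorphic embedding $y$ into $(\C^*)^n$. It depends holomorphically on $a$, and:
\begin{enumerate}
\item $\Log_sy-\chi\circ\bar f_s\to0$ uniformly;
\item for compact $O'\subset O$ and large $s$, the image of $y$ contains $\Log_s^{-1}\chi(O')$;
\item $\Omega_s=\pm(1+o(1))(2\pi\sqrt{-1})^{-n}\,d\log y_1\wedge\dots\wedge d\log y_n$;
\item if all $a_v>0$ and $p\in O$ is a chamber point, then $\arg y(x_s(p))\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
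We leave (2) to the end.

\emph{Case 1: $b\in V_\tau$.} The group $\Gamma_\tau$ is trivial by \eqref{eq:split}. In a box containing $X_s(O)$ the equations read $\hat z_w=O(|\hat C|)$, $w\in\tau$. By the contraction principle they have a unique solution for each $x'$, and their Jacobian in $\hat z$ tends to $1$. So $y=x'$ satisfies (3) and (4). It satisfies (1) because $R(p)$ projects to a single point of $N_\R/\R\tau$ for $p\in V_\tau$.

\emph{Case 2: $b\in U_\sigma$.} Choose $\tau$ with $U_\sigma\cap V_\tau\ne\emptyset$, and take $\xi$ from Lemma~\ref{lemma:oblique}(2) at a point of this intersection. By Lemma~\ref{lemma:amoeba}, $\Log_s-\bar f_s\to0$ on $X_s(O)$. So $X_s(O)$ lies in the box in $Y_\tau$ with corner $b-\epsilon\xi$, and we conclude as in Case 1.

\emph{Case 3: $b$ is a wall point.} Use the box with corner $b-\epsilon\xi$. For $v\in\sigma$ we have $|\hat C_v|\ge s^{-O(\epsilon)}$. For $v\notin\sigma$ we have $|\hat C_v|\le s^{-\epsilon_0}$, with $\epsilon_0>0$ independent of $\epsilon$. So for small $\epsilon$ Lemma~\ref{lemma:node} turns the equations into
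\begin{equation}\label{eq:annulus}
Z_+Z_-=\delta(C)=\kappa C^k(1+o(1))\ne0 .
\end{equation}
The rescaled $Z_\pm$ are $C^1$-close to $\hat z_\pm$ on the unit bidisc, so they are coordinates there. Hence $(Z_-,x')$ is an open embedding of the solution set into a torus.

The group $\Gamma_\tau$ acts on $Z_-$ as it does on $z_-$. This action is faithful, because $\tau_+$ is part of a basis of $N$. The quotient of the $(z_-,x')$-torus by $\Gamma_\tau$ is $(N/\Z\tau_+)\otimes\C^*$. So $X_s(O)$ is non-singular, and $(Z_-,x')$ descends to an open embedding $y$ into this torus. Computing the residue in the coordinates $Z_\pm$ gives (3).

To prove (1), take a sequence of points with $\bar f_s\to p$, and write $p_\pm=p_{w_\pm}$. Then $\Log_sx'\to p'$. Put $l_\pm=-\log_s|Z_\pm|$. Since $C^k=c^kx^{v'}z_+z_-$ depends only on $x'$, and $\sum k_v\lambda(v)=\<v',b\>$, equation \eqref{eq:annulus} gives
\begin{equation}\label{eq:sum}
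l_++l_-\to p_++p_--\<v',p-b\>.
\end{equation}

Suppose $p$ is on the wall. Our points eventually lie in the box with corner $p-\epsilon'\xi$, for every small $\epsilon'>0$, and there the rescaled $Z_\pm$ are bounded. So $\liminf l_\pm\ge p_\pm$, and \eqref{eq:sum} forces $l_\pm\to p_\pm$.

Suppose $p$ is on the open $+$ side. Then $\Log_s\to p$ by Lemma~\ref{lemma:amoeba}. Take $\xi'\in\cone\tau_+$ from Lemma~\ref{lemma:oblique}(2) at $p$. Rescale the $z_w$, $w\in\tau_+$, as for the corner $p-\epsilon'\xi'$, and rescale $z_-$ so that $|\hat z_-|=1/2$ at our point. Then $\hat z_+\to0$ and $\hat C\to0$, so $Z_-/z_-\to1$ and $l_-\to p_-$. On the open $-$ side we get in the same way $Z_+/z_+\to1$, and then $l_-\to p_--\<v',p-b\>$ by \eqref{eq:sum}.

In all three situations the limit agrees with \eqref{eq:wall}. This proves (1). The two ratios just computed, together with $\kappa>0$, prove (4).

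Finally, consider the preimage under $\Log_s$ of a closed ball in $\chi(O)$. It is connected. The image of $y$ is open in it, closed in it by (1), and meets it by Lemma~\ref{lemma:amoeba}. This proves (2).
\end{proof}

\subsection{The torus fibration}
A submanifold of real dimension $n$ is \emph{special Lagrangian} for $(\omega,\Omega)$ if $\omega$ and $\Im\Omega$ vanish on it. The base of a fibration by such tori has two systems of \emph{flux coordinates}. They are obtained by integrating $\omega$, respectively $\Im\Omega$, over the chains swept out by a basis of $1$-cycles, respectively $(n-1)$-cycles, of the fiber.

\begin{thm}\label{thm:main}
Let $(A,B)$ be a good pair with generic weights, let $a\in(\C^*)^A$, let $\phi$ be an oblique map, and let $K\subset\Sigma\setminus D$ be compact. For all sufficiently large $|s|$ there is a continuous map $f_s\colon X_s\to\Sigma$ with the following properties.
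\begin{enumerate}
\item $f_s-\pi\circ\Log_s\to0$ uniformly on $X_s$.
\item Over a neighborhood of $K$, the variety $X_s$ is non-singular and $f_s$ is a smooth torus bundle isomorphic to $W$.
\end{enumerate}
If $\phi$ is a Legendre map, which we can arrange by Theorem~\ref{thm:legendre}, then $f_s$ and a K\"ahler form $\omega_s$ on $X_s$ in the class $[\nu]$ can be chosen so that in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item The fibers over this neighborhood are special Lagrangian for $(\omega_s,\Omega_s)$.
\item The flux coordinates of $\frac{2\pi}{\log|s|}\Im\Omega_s$ converge to integral affine coordinates of $\Sigma$, and those of $\omega_s$ converge to integral affine coordinates of $\check\Sigma$.
\end{enumerate}
The mirror $\check X_s$ has such a fibration over the same base, with the dual torus bundle and with the two affine structures exchanged.
\end{thm}

Near the singular points of $X_s$, the form $\omega_s$ will be a multiple of a Fubini-Study form. The last sentence of the theorem follows from the rest and from Proposition~\ref{prop:dual}. For the rest, we first compare the holomorphic charts and glue their torus fibrations. Then we construct $\omega_s$ and perturb the tori. The perturbation is McLean's \cite{Mc}, used as in \cite{Zg,Li1}.

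\begin{proof}
Choose compact neighborhoods $K_1$ of $K$, and $K_2$ of $K_1$, in $\Sigma\setminus D$. Cover $K_2$ by finitely many charts $(O_\alpha,\chi_\alpha,y_\alpha)$ from Proposition~\ref{prop:charts}, centered at points $b_\alpha$. Take a subordinate smooth partition of unity $\rho_\alpha$ near $K_2$. Put
\[
\zeta_\alpha=L^{-1}\log y_\alpha,\qquad t_\alpha=\Re\zeta_\alpha,\qquad\theta_\alpha=\arg y_\alpha .
\]
After shrinking $O_\alpha$ slightly, $\zeta_\alpha$ ranges over a tube domain which does not depend on $s$. Unless stated otherwise, $C^k$ convergence refers to the coordinates $\zeta_\alpha$ and is uniform over compact subsets of the base. By interior estimates, a pluriharmonic function which tends to $0$ uniformly does so in $C^\infty$.

\smallskip\noindent\emph{Step 1: transition maps.}
Over a ball in an overlap write $\chi_{\alpha'}=E\chi_\alpha+e$ with $E\in\operatorname{GL}(n,\Z)$. The function $t_{\alpha'}-Et_\alpha-e$ is pluriharmonic and tends to $0$, hence it does so in $C^\infty$. So all derivatives of positive order of
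\[
H=\log y_{\alpha'}-E\log y_\alpha
\]
with respect to $\log y_\alpha$ tend to $0$. The periods of $H$ lie in $2\pi\sqrt{-1}\,\Z^n$, so they vanish for large $s$. The mean of $H$ over a torus $\{t_\alpha=\text{const}\}$ is its constant Laurent coefficient, which does not depend on the torus. Hence $H$ is a constant plus $o(1)$. If all $a_v>0$, Proposition~\ref{prop:charts}(4) now gives
\begin{equation}\label{eq:phase}
\theta_{\alpha'}-E\theta_\alpha\to0\pmod{2\pi}.
\end{equation}

\smallskip\noindent\emph{Step 2: gluing.}
Suppose that over a neighborhood of $K$ we have smooth maps $f_\alpha$ from the charts to $\Sigma\setminus D$, depending smoothly on $a$, with $\chi_\alpha f_\alpha-t_\alpha\to0$ in $C^1$. For instance, we can take $f_\alpha=\chi_\alpha^{-1}t_\alpha$. Embed $\Sigma\setminus D$ smoothly in a Euclidean space, average the $f_\alpha$ with weights proportional to $\rho_\alpha\circ f_\alpha$, and project back. By Step 1 the resulting map $f$ satisfies $\chi_\alpha f-t_\alpha\to0$ in $C^1$. So $f$ is a torus bundle near $K$, locally trivialized by $(f,\theta_\alpha)$.

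Let all $a_v>0$. Each $\theta_\alpha(x)/2\pi$ defines a point of the flat torus $W_{f(x)}$. These points are close together by \eqref{eq:phase}, so they have a mean with weights $\rho_\alpha(f(x))$. This defines a bundle map to $W$. Along a fiber of $f$ we have $\partial\theta_{\alpha'}/\partial\theta_\alpha=E+o(1)$ by Step 1. So on each fiber the map is $C^1$-close to the identity of the torus, and it is an isomorphism. For general $a$, join $a$ to $(1,\dots,1)$ by a path in $(\C^*)^A$. The construction gives a smooth family of bundles along the path, so they are all isomorphic.

To extend $f$ to $X_s$, interpolate linearly in $P$ between $f$ and $\bar f_s$, using a cutoff function of $\bar f_s$ which equals $1$ near $K$, and apply $\ret$. This proves (1) and (2).

\smallskip\noindent\emph{Step 3: the K\"ahler form.}
Let $\phi=\nabla u$, and let $u^*$ be the Legendre transform of $u$, a Lipschitz function on $Q$. Take $\beta$ from Lemma~\ref{lemma:smooth}, and $\epsilon>0$ with $\beta>3\epsilon$ on $K_1$ and $\beta<-3\epsilon$ on $\partial K_2$. We regard $\tilde\psi_\alpha=\psi_{b_\alpha}+\beta$ as a function of the coordinates $\chi_\alpha$. For a large and divisible integer $k$ put
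\[
\varphi_\alpha=\frac1{2kL}\log\sum_{m\in kQ\cap M}s^{-2ku^*(m/k)}|x^m|^2-\<\phi(b_\alpha),\Log_sx\>.
\]
This function extends smoothly to $Y_{\tau(b_\alpha)}$. With $dd^c=\frac{\sqrt{-1}}\pi\partial\bar\partial$, the forms $L\,dd^c\varphi_\alpha$ glue to a multiple $\omega_0$ of a Fubini-Study form, in the class $[\nu]$.

Let $\Log_sx=p+\xi$, with $\xi\in\cone\tau(p)$ and $\tau(p)\subset\tau(b_\alpha)$. Up to an error $O(1/L)$, the value $\varphi_\alpha(x)$ is the maximum over $q\in Q\cap\frac1kM$ of
\[
[\<q,p\>-u^*(q)]+\<q-\phi(b_\alpha),\xi\>-\<\phi(b_\alpha),p\>.
\]
The first term is at most $u(p)$, with equality at $q=\phi(p)$. The second is at most $0$, with equality on the smallest face containing $\phi(p)$. That face has a point of $\frac1kM$ within $O(1/k)$ of $\phi(p)$. So we can fix $k$ such that $|\varphi_\alpha-\psi_{b_\alpha}\circ\bar f_s|<\epsilon$ on $X_s(O_\alpha)$ for large $s$. By continuity this includes points of the toric boundary.

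Put $\Theta_\alpha=\tilde\psi_\alpha(t_\alpha)-\varphi_\alpha$. On an overlap, $\tilde\psi_\alpha-\tilde\psi_{\alpha'}$ is the affine function $l=\<\phi(b_{\alpha'})-\phi(b_\alpha),\cdot\>$, while
\[
\varphi_\alpha-\varphi_{\alpha'}=l\circ\Log_s=l\circ\pi\circ\Log_s .
\]
So $\varphi_\alpha-\varphi_{\alpha'}-l(\chi_\alpha^{-1}t_\alpha)$ is pluriharmonic and tends to $0$. With Step 1 this shows that $\Theta_\alpha-\Theta_{\alpha'}\to0$ in $C^\infty$. Let $\Theta$ be the mean of the $\Theta_\alpha$ with weights proportional to $\rho_\alpha(\chi_\alpha^{-1}t_\alpha)$. Then, near $K_2$,
\begin{equation}\label{eq:potential}
\varphi_\alpha+\Theta-\tilde\psi_\alpha(t_\alpha)\to0\quad\text{in }C^\infty .
\end{equation}
So for large $s$ we have $\omega_0+L\,dd^c\Theta>0$ and $|\Theta-\beta\circ\bar f_s|<2\epsilon$.

Let $\mu$ be a smooth convex function with $\mu(t)=0$ for $t\le-\epsilon$ and $\mu(t)=t$ for $t\ge\epsilon$. On $X_s(K_2)$ put
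\[
\omega_s=\omega_0+L\,dd^c\mu(\Theta)\ \ge\ (1-\mu')\,\omega_0+\mu'\,(\omega_0+L\,dd^c\Theta)>0 .
\]
This equals $\omega_0$ near $\partial K_2$, so it extends by $\omega_0$ to a K\"ahler form on $X_s$ in the class $[\nu]$. Over $K_1$ it equals $L\,dd^c(\varphi_\alpha+\Theta)$.

\smallskip\noindent\emph{Step 4: special Lagrangian tori.}
Work in one chart over the interior of $K_1$, drop the index $\alpha$, and fix a base point $t$. Use the coordinates $\log y-Lt$ on the region where their real part has norm less than $1$. By \eqref{eq:potential} and Proposition~\ref{prop:charts}(3), the forms $L\omega_s$ and $\Omega_s$ converge there with all derivatives, locally uniformly in $t$, to the translation invariant forms
\[
\frac1{2\pi}\sum_{i,j}\tilde\psi_{ij}(t)\,d\log|y_i|\wedge d\theta_j,\qquad
\pm\bigwedge_j\frac{d\log y_j}{2\pi\sqrt{-1}} .
\]
Here $(\tilde\psi_{ij})$ is the Hessian. Consider the graphs $\log|y|=Lt+h(\theta)$, where $h$ is small in the H\"older space $C^{1,1/2}$ and has mean zero.

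The restriction of $\omega_s$ to such a graph is exact, since $\omega_s$ has a potential. The restriction of $\Im\Omega_s$ is exact too, because the period of $\Omega_s$ is $\pm1$. To see this for a chart of Case 1, apply the residue theorem in the variables $z$. It identifies the period with $\pm\varpi^{-1}$ times the mean of $1/(\Phi_1\cdots\Phi_r)$ over $\Log_s^{-1}(p^*)$, where $p^*$ is the corner of the box. This mean equals $\varpi$, since no $\Phi_i$ vanishes over the segment from $0$ to $p^*$. Every other chart overlaps a chart of Case 1, and by Step 1 their tori are homologous up to sign.

So restricting $(L\omega_s,\Im\Omega_s)$ defines a smooth map from the functions $h$ to pairs of exact $C^{0,1/2}$ forms. For the limit forms it vanishes at $h=0$. Up to constants, its derivative there is $h\mapsto(dh^\flat,d{*}h^\flat)$, where $\flat$ and $*$ refer to the flat metric $\tilde\psi_{ij}(t)$ on the torus. By Hodge theory this is an isomorphism.

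For large $s$, the implicit function theorem gives a unique zero $h_t$ in a ball of fixed radius. It is smooth by elliptic regularity, and depends smoothly on $t$ and $a$. We have $h_t\to0$ in $C^{1,1/2}$. We also have $L^{-1}\partial_th_t\to0$, because the derivatives of our forms under translation tend to $0$. In the coordinates $\zeta$ these special Lagrangian tori are
\[
\Re\zeta=t+L^{-1}h_t(L\Im\zeta).
\]
So they are the fibers of a map $f_\alpha$ with $\chi_\alpha f_\alpha-t_\alpha\to0$ in $C^1$.

By Step 1, a torus from one chart is a small graph in any overlapping chart. By uniqueness it is one of the tori of that chart. So all the $f_\alpha$ are constant on each torus, and Step 2 glues them to a map whose fibers are these tori. This proves (3).

Finally, integrate the limit forms over cycles in the fibers. The flux coordinates of $\frac{2\pi}L\Im\Omega_s$ converge to $\pm\chi_\alpha$, and those of $\omega_s$ converge to $d\tilde\psi_\alpha=d\psi_{b_\alpha}+d\beta$, up to additive constants. Let $\beta$ tend to $0$ in $C^1$ sufficiently slowly as $s\to\infty$. Then (4) follows from Proposition~\ref{prop:dual}.
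\end{proof}

\begin{remark}
For reflexive polytopes, $r=1$, and the oblique map described at the end of \S\ref{sec:affine}, statement (2) is the main theorem of \cite{HZ1}, with a slightly different projection.
\end{remark}

\begin{remark}
The difference $\omega_s-\omega_0$ is $dd^c$ of a function with compact support in the non-singular locus. So Moser's argument applies even if $X_s$ is singular, and carries our fibers to Lagrangian tori for $\omega_0$ itself.
\end{remark}

\section{Outlook}

\subsection{The discriminant}
The set $D$ depends on $\phi$, and we have not compared the models given by different choices. Nor have we constructed singular fibers of dimension $n$. Batyrev \cite[\S5]{Ba} found Mavlyutov pairs whose stringy Euler numbers fail the mirror test, and Theorem~\ref{thm:main} applies to them. So dual fibrations outside codimension two do not imply that test. It would be interesting to see its failure in local models along $D$.

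\subsection{Ricci-flat metrics}
For $\omega_s$ to approximate the Ricci-flat metric, the potentials $\psi_b$ would have to solve the real Monge-Amp\`ere equation. Even for reflexive polytopes, the corresponding problem on $\partial P$ is solvable only under a stability condition \cite{AH}. Whether the Ricci-flat fibrations of a non-reflexive mirror pair are dual is not settled here.

\end{document}
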